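\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Classification of Conical Distributions]{The Classification of Conical Distributions on the Space of Flat Horocycles}
\author{Claude}
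\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 43A85; Secondary: 22E46, 44A12}

\begin{abstract}
Let $\Xi_0$ be the manifold of flat horocycles in the tangent space of a symmetric space $G/K$ of the noncompact type. Gonzalez determined the conical distributions on $\Xi_0$ when the spectral parameter $\lambda$ is regular, and when $G/K$ has rank one. We determine them for every complex $\lambda$ and in every rank. More generally, we parametrize all distributions on $\Xi_0$ which are invariant under the stabilizer of a flat horocycle in the Cartan motion group. For singular $\lambda$ a conical distribution may involve nonconstant harmonic polynomials. We prove that this happens exactly when the system of roots orthogonal to $\lambda$ has an irreducible component of type $A_2$ or of rank at least three. For type $A_{n-1}$ the largest degree which occurs is $\lfloor n(n-1)/6\rfloor$.
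\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Our aim is to find all conical distributions on the space of flat horocycles, with no restriction on the eigenvalue or on the rank. Throughout, $G$ is a connected noncompact semisimple Lie group with finite center, $\fg=\fk+\fp$ is a Cartan decomposition of its Lie algebra, and $K$ is the analytic subgroup corresponding to $\fk$. We give $\fg$ the inner product defined by the Killing form and the Cartan involution, and write $k\cdot X$ for $\operatorname{Ad}(k)X$. Fix a maximal abelian subspace $\fa\subset\fp$, with orthogonal complement $\fq$ in $\fp$. The two components of $X\in\fp$ are written $X_\fa$ and $X_\fq$.

The symbols $\Sigma$, $\Sigma^+$, $\fg_\alpha$, $M$, $M'$ and $W=M'/M$ have their usual meaning (\cite{DS}). The vector in $\fa$ dual to a root $\alpha$ is $A_\alpha$, the class of $m\in M'$ in $W$ is $\overline m$, and $m_s\in M'$ is a representative of $s\in W$. We put $B=K/M$. An element $p$ of the complex symmetric algebra $S(\fa)$ is regarded as a polynomial on $\fa$, and also defines a differential operator $\partial(p)$. The $W$-invariants in $S(\fa)$ form the subalgebra $I(\fa)$. Distributions are continuous functionals on test functions, so a distribution on a closed submanifold is also a distribution on the ambient manifold.

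The Cartan motion group $G_0=K\ltimes\fp$ acts on $\fp$ by affine isometries. The images of $\fq$ under $G_0$ are the {\it flat horocycles} (\cite{Duality3}, \cite{GASS}). They form the manifold $\Xi_0=G_0/L$, where
$$
L=M'\ltimes\fq .
$$
Write $[kM,H]=k\cdot(H+\fq)$. Then $\pi(b,H)=[b,H]$ exhibits $\Xi_0$ as the quotient of $B\times\fa$ by the free action $s\cdot(kM,H)=(km_s^{-1}M,sH)$ of $W$. The action of $G_0$ lifts to an action on $B\times\fa$ commuting with $W$. Here $K$ acts on the first factor, and $X\in\fp$ acts by
\begin{equation}\label{E:action}
(kM,H)\mapsto \bigl(kM,\,H+(k^{-1}\cdot X)_\fa\bigr).
\end{equation}
For $\Psi\in\cD'(B\times\fa)$ put $(\pi_*\Psi)(\varphi)=\Psi(\varphi\circ\pi)$. The map $\pi_*$ identifies the $W$-invariant distributions on $B\times\fa$ with $\cD'(\Xi_0)$.

By \cite{Go}, Theorem 2.1, the $G_0$-invariant differential operators on $\Xi_0$ are the operators $D_p$, $p\in I(\fa)$, obtained by applying $\partial(p)$ in the variable $H$. For $\lambda$ in the complexified dual $\fa_c^*$, let $\cD'_\lambda(\Xi_0)$ be the space of solutions of
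$$
D_p\Phi=p(i\lambda)\,\Phi\qquad(p\in I(\fa)).
$$
The $L$-invariant solutions are the {\it conical distributions} with parameter $\lambda$. We denote the space of these by $\cC_\lambda$.

Conical distributions were introduced by Helgason \cite{Duality} on the space of ordinary horocycles in $G/K$; see also \cite{Hu} and \cite{GASS}. The flat version is due to Gonzalez \cite{Go}, whose paper is the closest earlier work known to us. (We cite it by the numbering of the arXiv version.) He proved that $\dim\cC_\lambda=1$ for regular $\lambda$ (Theorem 4.3). For singular $\lambda$ he constructed an infinite-dimensional subspace of $\cC_\lambda$, and he described $\cC_0$ in rank one (Theorem 5.2). The classification for singular $\lambda$ in higher rank was left open (\cite{Go}, \S5).

We solve this problem in Theorem \ref{T:main}. Call a subspace $F\subset\fa$ an {\it edge} if it is an intersection of root hyperplanes, $\fa$ itself included, and let $K_F$ be the subgroup of $K$ fixing $F$ pointwise. Then $\cC_\lambda$ consists of the finite sums of the distributions
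\begin{equation}\label{E:generator}
\varphi\mapsto\int_{K_F/M}\int_{M'}\int_\fa\varphi[mb,H]\,P(H)\,e^{i\lambda(H)}\,dH\,dm\,dT(b).
\end{equation}
Here $F$ is an edge, $T$ is any distribution on $K_F/M$, and $P$ is a polynomial, harmonic for the stabilizer of $\lambda$ in $W$, such that $Pe^{i\lambda}$ is constant in the directions perpendicular to $F$. The theorem also normalizes the data so as to make them unique. It is deduced from a description of all $\fq$-invariant distributions, given in Section 3, in which no eigenvalue equation is assumed. In Section 5 we decide for which $G$ and $\lambda$ nonconstant polynomials $P$ are needed, and we find the exact range of their degrees in type $A$.

As in \cite{Go}, \S4, we treat $\fq$-invariance as a system of equations over $K/M$ and study it in exponential coordinates. The new point is that near every point of $K/M$ this system has an exact normal form, whose coefficients are constants and coordinate functions. This is proved in Section 2.

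We shall use the following standard facts (\cite{DS}, \cite{Hum}). Let $\fl_\alpha$ and $\fq_\alpha$ be the intersections of $\fg_\alpha+\fg_{-\alpha}$ with $\fk$ and $\fp$, and let $\fm$ be the Lie algebra of $M$. Then $\fk=\fm+\sum\fl_\alpha$ and $\fq=\sum\fq_\alpha$, the sums being orthogonal and taken over $\Sigma^+$. There is a linear isometry $Z\mapsto Y$ of $\fl_\alpha$ onto $\fq_\alpha$ with
\begin{equation}\label{E:bracket}
[H,Z]=\alpha(H)\,Y\qquad(H\in\fa).
\end{equation}
If $|Z|=1$, then $\exp(\vartheta Z/|\alpha|)$ fixes $\ker\alpha$ and rotates the plane spanned by $A_\alpha$ and $Y$ through the angle $\vartheta$. For $\vartheta=\pi$ we get a representative $n_\alpha\in M'$ of the reflection $s_\alpha$, and $n_\alpha^2$ acts on $\fg_\beta$ as the scalar $(-1)^{2\langle\beta,\alpha\rangle/|\alpha|^2}$. Finally, by Chevalley's lemma, the subgroup of $W$ fixing a given subset of $\fa$ pointwise is generated by the reflections $s_\alpha$ which it contains.

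\section{A Division Theorem on $K/M$}

For $b=kM$ define $\sigma_b:\fq\to\fa$ and its transpose by
$$
\sigma_bX=(k^{-1}\cdot X)_\fa,\qquad \sigma_b^tH=(k\cdot H)_\fq ,
$$
and put
$$
F(b)=\ker\sigma_b^t=\fa\cap k^{-1}\cdot\fa .
$$
The range of $\sigma_b$ is the orthogonal complement $F(b)^\perp$ in $\fa$. By \eqref{E:action}, the $\fq$-orbit of $(b,H)$ is therefore $\{b\}\times(H+F(b)^\perp)$. In this section we show that every smooth vector field $b\mapsto V(b)\in\fa$ tangent to these orbits is a combination, with smooth coefficients, of the fields coming from $\fq$. The difficulty is that the rank of $\sigma_b$ varies with $b$.

For an edge $F$, let $\Sigma_F$ be the set of roots vanishing on $F$, and let $W_F$ be the subgroup of $W$ fixing $F$ pointwise. The fixed space of $W_F$ is $F$. Let $\fl_F$ and $\fq_F$ be the sums of the $\fl_\alpha$ and of the $\fq_\alpha$ over $\Sigma^+\cap\Sigma_F$, and let $\fl^F$ and $\fq^F$ be the sums over the remaining positive roots. The centralizer of $F$ in $\fk$ is $\fk_F=\fm+\fl_F$, and its centralizer in $\fp$ is $\fa+\fq_F$. We put $B_F=K_F/M$.

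\begin{lemma}\label{T:edge}
For every $b\in B$ the subspace $F(b)$ is an edge, and $b=m\exp(Z)M$ for some $m\in M'$ and $Z\in\fl_{F(b)}$.
\end{lemma}

\begin{proof}
We use the classical proof of the conjugacy of maximal abelian subspaces. Let $b=kM$, and let $F$ be the smallest edge containing $F(b)$. The same roots vanish on $F$ and on $F(b)$, so these spaces have the same centralizer in $\fg$. Since $k^{-1}\cdot\fa$ is abelian and contains $F(b)$, it centralizes $F$.

Choose a regular $H\in\fa$, and let $k_1$ maximize $\langle k_1k^{-1}\cdot H,H\rangle$ on the identity component $K_F^0$. Then $[k_1k^{-1}\cdot H,H]$ lies in $\fk_F$ and is orthogonal to $\fk_F$, so it is zero. By regularity $k_1k^{-1}\cdot\fa=\fa$. Thus $k=mk_1$ with $m\in M'$. It follows that $k\cdot F\subset\fa$, so $F=F(b)$.

Finally, $K_F^0/(K_F^0\cap M)$ is a compact connected normal homogeneous space. Its geodesics through the origin are the orbits of the one-parameter groups generated by $\fl_F$. Hence $k_1M=\exp(Z)M$ for some $Z\in\fl_F$.
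\end{proof}

Let $\cP$ be the finite set of all cosets $c=sW_F$, where $s\in W$ and $F$ is an edge, ordered by inclusion. The coset $c$ determines $F$ and $sF$, and we put
$$
F_c=F,\qquad \fl^c=\fl^{sF},\qquad B_c=m_sB_F=\{kM\,|\,k\cdot H=sH\text{ for all }H\in F\}.
$$
Each $B_c$ is a compact submanifold of $B$. The largest coset $c=W$ gives $B_c=B$.

For $b=kM$, let $c(b)$ be the set of elements of $W$ which agree with $k$ on $F(b)$. By Lemma \ref{T:edge} it is a coset of $W_{F(b)}$, and the definitions give
\begin{equation}\label{E:member}
b\in B_c\iff c(b)\subset c .
\end{equation}
If $F''$ is the smallest edge containing two edges $F$ and $F'$, then $\Sigma_{F''}=\Sigma_F\cap\Sigma_{F'}$, and $W_{F''}=W_F\cap W_{F'}$ by Chevalley's lemma. So a nonempty intersection of two members of $\cP$ belongs to $\cP$. With the convention $B_\emptyset=\emptyset$, we obtain from \eqref{E:member} that
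\begin{equation}\label{E:meet}
B_c\cap B_{c'}=B_{c\cap c'} .
\end{equation}

\begin{lemma}\label{T:tube}
There exists $\varepsilon>0$ such that, for every $c\in\cP$, the map
$$
(Z,y)\mapsto\exp(Z)\,y\qquad(Z\in\fl^c,\ |Z|<\varepsilon,\ y\in B_c)
$$
is a diffeomorphism onto an open set $U_c\subset B$ with the following property: if $c'\in\cP$ and $\exp(Z)\,y\in B_{c'}$, then $y\in B_{c'}$.
\end{lemma}

\begin{proof}
If $c=sW_F$, then $B_c$ is an orbit of $K_{sF}$, and this group contains the stabilizer in $K$ of each point of $B_c$. Since $\fk=\fk_{sF}\oplus\fl^c$, the differential of our map is bijective along $\{0\}\times B_c$. By compactness the map is a diffeomorphism onto an open set for some radius $\varepsilon_0$.

It remains to obtain the last property for each of the finitely many pairs $c,c'$ by decreasing the radius. If $c\cap c'=\emptyset$, then $U_c$ misses $B_{c'}$ for small $\varepsilon$, by \eqref{E:meet}. Otherwise a left translation by $M'$ reduces us to $c=W_F$ and $c'=W_{F'}$. With $F''$ as above,
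$$
\fl_{F'}=\fl_{F''}\oplus(\fl_{F'}\cap\fl^F).
$$
Comparing dimensions, we see that
$$
O=\{\exp(Z)\,y\,|\,Z\in\fl_{F'}\cap\fl^F,\ |Z|<\varepsilon_0,\ y\in B_{F''}\}
$$
is open in $B_{F'}$. It contains $B_{F''}=B_F\cap B_{F'}$. The compact set $B_{F'}\setminus O$ is thus disjoint from $B_F$, and hence from $U_c$ if $\varepsilon$ is small. Then every point $\exp(Z)\,y$ of $U_c\cap B_{F'}$ lies in $O$, and the uniqueness of $(Z,y)$ shows that $y\in B_{F''}\subset B_{F'}$.
\end{proof}

\begin{theorem}\label{T:division}
Let $V:B\to\fa$ be a smooth map with $V(b)\in F(b)^\perp$ for all $b$. Then there is a smooth map $X:B\to\fq$ such that $V(b)=\sigma_bX(b)$ for all $b$.
\end{theorem}

\begin{proof}
By a partition of unity it suffices to find $X$ near a given point $b_0$. Put $F=F(b_0)$. Since $\sigma_{mb}X=\sigma_b(m^{-1}\cdot X)$ for $m\in M'$, Lemma \ref{T:edge} allows us to assume that $b_0\in B_F$.

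Choose an orthonormal basis $Z_1,\dots,Z_r$ of $\fl^F$ with $Z_j\in\fl_{\alpha_j}$. Let $Y_1,\dots,Y_r$ be the corresponding basis of $\fq^F$, as in \eqref{E:bracket}, and let $a_j$ be the orthogonal projection of $A_{\alpha_j}$ on $F$. By Lemma \ref{T:tube}, we can parametrize a neighborhood of $b_0$ by
$$
b=\exp(Z)\,y,\qquad Z=\sum_j t_jZ_j,
$$
where $t=(t_1,\dots,t_r)$ runs over a small cube centered at $0$ and $y=k_1M$ runs over a neighborhood of $b_0$ in $B_F$.

We first put $\sigma_b$ into normal form. Write $H\in\fa$ as $H_F+H'$, with $H_F\in F$ and $H'\in F^\perp$. Let $\psi(z)=(e^z-1)/z$. Since $k_1$ fixes $H_F$,
$$
\exp(Z)k_1\cdot H=H_F+\psi(\operatorname{ad}Z)[Z,H_F]+\exp(Z)k_1\cdot H'.
$$
Therefore $\sigma_b^t=\Lambda_bN_b$, where $N_b:\fa\to\fq^F\oplus F^\perp$ and $\Lambda_b:\fq^F\oplus F^\perp\to\fq$ are given by
\begin{align*}
N_bH&=([Z,H_F],H')=\Bigl(-\sum_jt_j\langle a_j,H\rangle Y_j,\ H'\Bigr),\\
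\Lambda_b(Y,H')&=\bigl(\psi(\operatorname{ad}Z)Y+\exp(Z)k_1\cdot H'\bigr)_\fq .
\end{align*}
Both depend smoothly on $b$. At $b_0$ we have $\Lambda_{b_0}(Y,H')=Y+\sigma_{b_0}^tH'$. The first term lies in $\fq^F$, and the second lies in $\fq_F$ because $K_F$ preserves $\fa+\fq_F$. As $\ker\sigma_{b_0}^t=F$, the map $\Lambda_{b_0}$ is injective. After shrinking the neighborhood, $\Lambda_b$ has a left inverse $R_b$ depending smoothly on $b$, and
\begin{equation}\label{E:normal}
\sigma_b=N_b^t\Lambda_b^t,\qquad N_b^t=\sigma_bR_b^t,\qquad
N_b^t\Bigl(\sum_jx_jY_j,\,v\Bigr)=v-\sum_jx_jt_ja_j .
\end{equation}
In particular, the range of $\sigma_b$ is
\begin{equation}\label{E:range}
F(b)^\perp=F^\perp+\operatorname{span}\{a_j\,|\,t_j\neq0\}.
\end{equation}

Now regard $V$ as a function of $(t,y)$. For $I\subset\{1,\dots,r\}$, let $t_I$ be obtained from $t$ by replacing the coordinates outside $I$ by $0$. For $J\subset\{1,\dots,r\}$ put
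$$
V_J(t,y)=\sum_{I\subset J}(-1)^{|J\setminus I|}\,V(t_I,y).
$$
Then $V=\sum_JV_J$, and $V_J$ vanishes on the hyperplane $t_j=0$ for every $j\in J$. By \eqref{E:range} and the hypothesis, $V_J$ takes its values in the fixed vector space $F^\perp+\operatorname{span}\{a_j\,|\,j\in J\}$. So we can write
$$
V_J=v_J+\sum_{j\in J}g_{J,j}\,a_j,
$$
where the $F^\perp$-valued function $v_J$ and the scalar functions $g_{J,j}$ are obtained by composing $V_J$ with fixed linear maps. Then $g_{J,j}$ vanishes on $t_j=0$, so it is $t_j$ times a smooth function.

Summing over $J$, we get $V=v-\sum_jx_jt_ja_j$ with $v$ and the $x_j$ smooth and $v$ taking values in $F^\perp$. By \eqref{E:normal}, the map $X(b)=R_b^t(\sum_jx_jY_j,v)$ is a local solution.
\end{proof}

\section{The Space of Invariant Distributions}

We next split an arbitrary distribution into pieces living on the manifolds $B_c$. The splitting will respect the compact group $\Gamma=M'\times W$, which acts on $B\times\fa$ by
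$$
(m,s)\cdot(kM,H)=(mkm_s^{-1}M,\,sH).
$$
For $\gamma=(m,s)$ and $c\in\cP$ put $\gamma c=\overline m\,c\,s^{-1}$. Then
\begin{equation}\label{E:gamma}
\gamma B_c=B_{\gamma c},\qquad F_{\gamma c}=sF_c,\qquad \fl^{\gamma c}=m\cdot\fl^c .
\end{equation}
The stabilizer of the coset $W_F$ is
$$
\Gamma_F=\{(m,s)\in M'\times W\,|\,sF=F,\ \overline m\in sW_F\}.
$$

Fix $\varepsilon$ as in Lemma \ref{T:tube}, and a real function $\chi\in\cD((-\varepsilon^2,\varepsilon^2))$ with $\chi(0)=1$. Define extension operators $e_c:\cE(B_c)\to\cE(B)$ by
$$
(e_cf)(\exp(Z)\,y)=\chi(|Z|^2)\,f(y)\ \text{ on }U_c,\qquad e_cf=0\ \text{ outside }U_c .
$$
Let $\cI_c$ be the space of those $f\in\cE(B_c)$ which vanish on $B_{c'}$ for all $c'\subsetneq c$. Lemma \ref{T:tube} and \eqref{E:meet} show that
\begin{equation}\label{E:vanish}
f\in\cI_c,\quad c\not\subset c'\quad\Longrightarrow\quad e_cf=0\ \text{ on }B_{c'} .
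\end{equation}
Define continuous operators $\rho_c$ on $\cE(B_c)$ by the recursion
\begin{equation}\label{E:recursion}
\rho_cf=f-\sum_{c'\subsetneq c}\bigl(e_{c'}\rho_{c'}(f|_{B_{c'}})\bigr)\big|_{B_c}.
\end{equation}
We call $T\in\cD'(B_c)$ {\it reduced} if $T=T\circ\rho_c$, and denote the space of such $T$ by $\cR(B_c)$.

The operators $e_c$ and $\rho_c$ are built from restrictions, pullbacks and cutoff functions. They therefore act continuously on $\cD(B_c\times\fa)$ as well, with $H$ as a parameter. Reduced distributions on $B_c\times\fa$ are defined by the same condition.

\begin{lemma}\label{T:split}
The operator $\rho_c$ is a projection onto $\cI_c$. Every $\Psi\in\cD'(B\times\fa)$ has a unique decomposition
\begin{equation}\label{E:split}
\Psi=\sum_{c\in\cP}\Psi_c,\qquad\Psi_c\in\cD'(B_c\times\fa)\ \text{reduced},
\end{equation}
namely $\Psi_c=\Psi\circ e_c\circ\rho_c$. It satisfies $(\gamma\Psi)_{\gamma c}=\gamma\Psi_c$ for $\gamma\in\Gamma$. Likewise $\cD'(B)=\bigoplus_c\cR(B_c)$.
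\end{lemma}

\begin{proof}
Clearly $\rho_c$ is the identity on $\cI_c$. We show by induction on $c$ that its range lies in $\cI_c$. Restrict \eqref{E:recursion} to $B_{c''}$, where $c''\subsetneq c$. By \eqref{E:vanish} only the terms with $c'\subset c''$ survive, and by the recursion for $c''$ they add up to $f|_{B_{c''}}$. Thus $\rho_cf=0$ on $B_{c''}$.

For $c=W$ the operator $e_c$ is the identity, and \eqref{E:recursion} reads
$$
f=\sum_{c\in\cP}e_c\rho_c(f|_{B_c})\qquad(f\in\cE(B)).
$$
This gives the existence of \eqref{E:split}.

For uniqueness, let $f\in\cI_{c'}$. We claim that $\rho_c((e_{c'}f)|_{B_c})$ equals $f$ if $c=c'$, and is zero otherwise. If $c'\not\subset c$ this is \eqref{E:vanish}, and if $c=c'$ it is clear. If $c'\subsetneq c$, then by induction on $c$ the sum in \eqref{E:recursion}, applied to $(e_{c'}f)|_{B_c}$, reduces to the single term $(e_{c'}f)|_{B_c}$. This proves the claim. Hence any decomposition \eqref{E:split} satisfies $\Psi\circ e_{c'}\circ\rho_{c'}=\Psi_{c'}$.

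By \eqref{E:gamma}, $\gamma$ intertwines $e_c$ with $e_{\gamma c}$, and hence $\rho_c$ with $\rho_{\gamma c}$. This gives the equivariance.
\end{proof}

It also follows from \eqref{E:recursion} that $\cR(B_c)$ is a complement to $\sum_{c'\subsetneq c}\cD'(B_{c'})$ in $\cD'(B_c)$. Thus
\begin{equation}\label{E:quotient}
\cR(B_c)\cong\cD'(B_c)\Big/\sum_{c'\subsetneq c}\cD'(B_{c'}),
\end{equation}
and the right hand side does not depend on $\chi$.

\begin{theorem}\label{T:qinv}
A distribution on $B_c\times\fa$ which is invariant under translations by $F_c^\perp$ is $\fq$-invariant. Conversely, if $\Psi\in\cD'(B\times\fa)$ is $\fq$-invariant, then each of its components $\Psi_c$ is invariant under translations by $F_c^\perp$.
\end{theorem}

\begin{proof}
For a smooth map $V:B\to\fa$ put
$$
\partial_V\phi(b,H)=\frac{d}{dt}\,\phi(b,H+tV(b))\Big|_{t=0}.
$$
For $X\in\fq$ let $\sigma X$ be the map $b\mapsto\sigma_bX$. By \eqref{E:action}, $\Psi$ is $\fq$-invariant if and only if $\Psi\circ\partial_{\sigma X}=0$ for all $X\in\fq$. Note that
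\begin{equation}\label{E:module}
\partial_{gV}\phi=\partial_V(g\phi)\qquad(g\in\cE(B)\text{ real}).
\end{equation}

If $b\in B_c$, then $F(b)\supset F_c$, so $\sigma_bX\in F_c^\perp$. Thus on $B_c$ we have $\sigma X=\sum g_jv_j$, with constant vectors $v_j\in F_c^\perp$ and smooth $g_j$. On $B_c\times\fa$ this gives $\partial_{\sigma X}\phi=\sum\partial(v_j)(g_j\phi)$, which proves the first assertion.

Conversely, let $\Psi$ be $\fq$-invariant. Take $v\in F_c^\perp$ and a real $f\in\cI_c$, and put $V=(e_cf)\,v$. Suppose that $V(b)\neq0$. Since $b\in B_{c(b)}$, \eqref{E:vanish} gives $c\subset c(b)$. Hence $F(b)\subset F_c$, and $v\in F(b)^\perp$. Theorem \ref{T:division} therefore applies to $V$. Expanding the resulting map $X(b)$ in a basis of $\fq$ and using \eqref{E:module}, we obtain $\Psi\circ\partial_V=0$. In particular
$$
\Psi\bigl(e_cf\otimes\partial(v)h\bigr)=\Psi\bigl(\partial_V(1\otimes h)\bigr)=0\qquad(h\in\cD(\fa)).
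$$
Taking $f=\rho_cg$, we find that $\Psi_c(g\otimes\partial(v)h)=0$ for all $g\in\cE(B_c)$ and $h\in\cD(\fa)$. Since the functions $g\otimes h$ span a dense subspace of $\cD(B_c\times\fa)$, we conclude that $\partial(v)\Psi_c=0$.
\end{proof}

For an edge $F$ and $S\in\cD'(B_F\times F)$, define a distribution on $\Xi_0$ by
$$
\Theta_S(\varphi)=\int_{B_F\times F}\int_{M'}\int_{F^\perp}\varphi[mb,H+H']\,dH'\,dm\,dS(b,H),
$$
where $dm$ has total mass one.

\begin{corollary}\label{T:Linv}
Every $\Theta_S$ is $L$-invariant. Let $F$ run over a set of representatives of the $W$-orbits of edges. Then every $L$-invariant distribution on $\Xi_0$ can be written in exactly one way as $\sum_F\Theta_{S_F}$, with $S_F\in\cD'(B_F\times F)$ reduced and $\Gamma_F$-invariant.
\end{corollary}

\begin{proof}
The distributions on $B_F\times\fa$ invariant under $F^\perp$ are the products $S\otimes dH'$, and $\Theta_S$ is the image under $\pi_*$ of the $\Gamma$-average of $S\otimes dH'$. So $\Theta_S$ is $L$-invariant by Theorem \ref{T:qinv}.

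The $L$-invariant distributions on $\Xi_0$ correspond to the distributions $\Psi$ on $B\times\fa$ invariant under $\fq$ and $\Gamma$. By Lemma \ref{T:split} and Theorem \ref{T:qinv}, these correspond in turn to the families $(\Psi_c)$ of reduced, $F_c^\perp$-invariant distributions with $\Psi_{\gamma c}=\gamma\Psi_c$. The chosen cosets $W_F$ represent the $\Gamma$-orbits in $\cP$. Such a family is thus determined by its members $\Psi_{W_F}$, on which the only further condition is $\Gamma_F$-invariance. Finally, the sum of the $\Psi_c$ over the orbit of $W_F$ is $[\Gamma:\Gamma_F]$ times the $\Gamma$-average of $\Psi_{W_F}$.
\end{proof}

\section{Conical Distributions}

Fix $\lambda\in\fa_c^*$. Let $\Sigma_\lambda$ be the set of roots orthogonal to $\lambda$. The stabilizer $W_\lambda$ of $\lambda$ is the Weyl group of $\Sigma_\lambda$, by Chevalley's lemma applied to the real and imaginary parts of $\lambda$. Let $\cH_\lambda$ be the space of $W_\lambda$-harmonic polynomials, that is, of polynomials on $\fa$ annihilated by $\partial(p)$ for every $W_\lambda$-invariant $p\in S(\fa)$ without constant term. It is graded, finite-dimensional and stable under differentiation.

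By a theorem of Steinberg (\cite{St}; \cite{GGA}, Chapter III, Theorem 3.13), the solutions on $\fa$ of the system $\partial(p)u=p(i\lambda)u$, $p\in I(\fa)$, form the space
\begin{equation}\label{E:steinberg}
E_\lambda=\bigoplus_{\mu\in W\cdot\lambda}\cH_\mu\,e^{i\mu}.
\end{equation}
This includes the distribution solutions, since the system contains an elliptic equation.

For $Q=\sum T_j\otimes P_j\in\cD'(B)\otimes\cH_\lambda$ put $\Phi_Q=\pi_*(Qe^{i\lambda})$, so that
$$
\Phi_Q(\varphi)=\sum_j\int_B\int_\fa\varphi[b,H]\,P_j(H)\,e^{i\lambda(H)}\,dH\,dT_j(b).
$$
The first part of the next lemma is essentially \cite{Go}, Theorem 3.2. We include the argument because $\Phi_Q$ depends only on the $W_\lambda$-average of $Q$, so the uniqueness asserted there requires $Q$ to be $W_\lambda$-invariant.

\begin{lemma}\label{T:eigen}
The map $Q\mapsto\Phi_Q$ is a bijection of $(\cD'(B)\otimes\cH_\lambda)^{W_\lambda}$ onto $\cD'_\lambda(\Xi_0)$. For $Q$ in this space, $\Phi_Q$ is conical if and only if $Qe^{i\lambda}$ is invariant under $M'$ and $\fq$.
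\end{lemma}

\begin{proof}
Let $\Psi\in\cD'(B\times\fa)$ satisfy $\partial(p)\Psi=p(i\lambda)\Psi$ for $p\in I(\fa)$. Then $f\mapsto\Psi(f\otimes\,\cdot\,)$ is a continuous map of $\cE(B)$ into the finite-dimensional space $E_\lambda$. The space of all such $\Psi$ is therefore
$$
\cD'(B)\otimes E_\lambda=\bigoplus_{\mu\in W\cdot\lambda}\cD'(B)\otimes\cH_\mu e^{i\mu}.
$$
An element $s\in W$ carries the summand for $\mu$ onto the summand for $s\mu$. So a $W$-invariant $\Psi$ is the $W$-average of $Qe^{i\lambda}$ for exactly one $W_\lambda$-invariant $Q$, and then $\pi_*\Psi=\Phi_Q$. The last statement holds because $M'$ and the operators $\partial_{\sigma X}$ commute with $W$ and preserve each summand.
\end{proof}

Let $\cF_\lambda$ be the set of edges $F$ such that $\lambda$ vanishes on $F^\perp$; equivalently, $\Sigma_F\subset\Sigma_\lambda$. For $F\in\cF_\lambda$ put
$$
\cH_\lambda(F)=\{P\in\cH_\lambda\,|\,\partial(A_\alpha)P=0\text{ for all }\alpha\in\Sigma_F\}.
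$$
Let $\Gamma_\lambda=M'\times W_\lambda$ and $\Gamma_{\lambda,F}=\Gamma_\lambda\cap\Gamma_F$. For $Q\in\cD'(B)\otimes\cH_\lambda$, let $Q^\#$ be its average over $\Gamma_\lambda$, and write $\Phi_Q^\#=\Phi_{Q^\#}$. This is the $M'$-average of $\Phi_Q$. For $Q=T\otimes P$ with $T\in\cD'(B_F)$, it is the distribution \eqref{E:generator}.

We can now prove our main result.

\begin{theorem}\label{T:main}
Let $G/K$ have any rank, and let $\lambda\in\fa_c^*$ be arbitrary.
\begin{enumerate}
\item The conical distributions with parameter $\lambda$ are exactly the finite sums of distributions $\Phi^\#_{T\otimes P}$, where $F\in\cF_\lambda$, $T\in\cD'(K_F/M)$ and $P\in\cH_\lambda(F)$.
\item Let $F$ run over a set of representatives of the $W_\lambda$-orbits in $\cF_\lambda$. Then $(Q_F)\mapsto\sum_F\Phi^\#_{Q_F}$ is a linear bijection
\begin{equation}\label{E:main}
\bigoplus_F\bigl(\cR(K_F/M)\otimes\cH_\lambda(F)\bigr)^{\Gamma_{\lambda,F}}\longrightarrow\cC_\lambda .
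\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For a nonzero polynomial $P$ and $v\in\fa$, the equation $\partial(v)(Pe^{i\lambda})=0$ reads $\partial(v)P+i\lambda(v)P=0$. Comparing terms of highest degree, we see that it is equivalent to $\lambda(v)=0$ and $\partial(v)P=0$. Hence the functions in $\cH_\lambda e^{i\lambda}$ invariant under $F^\perp$ form the space $\cH_\lambda(F)e^{i\lambda}$ if $F\in\cF_\lambda$, and the zero space otherwise.

Write $Q\in\cD'(B)\otimes\cH_\lambda$ as $\sum_cQ_c$, with $Q_c\in\cR(B_c)\otimes\cH_\lambda$. The components of $Qe^{i\lambda}$ in \eqref{E:split} are then the $Q_ce^{i\lambda}$. By Theorem \ref{T:qinv}, $Qe^{i\lambda}$ is $\fq$-invariant if and only if $Q$ belongs to
\begin{equation}\label{E:sum}
\bigoplus_{c\in\cP,\ F_c\in\cF_\lambda}\cR(B_c)\otimes\cH_\lambda(F_c).
\end{equation}
Lemma \ref{T:eigen} now identifies $\cC_\lambda$ with the space of $\Gamma_\lambda$-invariants in \eqref{E:sum}.

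The group $\Gamma_\lambda$ permutes the summands. The chosen cosets $W_F$ represent its orbits on the index set, and the stabilizer of $W_F$ is $\Gamma_{\lambda,F}$. So averaging over $\Gamma_\lambda$ maps the left hand side of \eqref{E:main} bijectively onto these invariants. This proves (2).

In particular, every conical distribution is a finite sum as in (1). Conversely, for $T$ and $P$ as in (1), the distribution $T\otimes Pe^{i\lambda}$ is $\fq$-invariant by the first part of Theorem \ref{T:qinv}. Thus $T\otimes P$ lies in \eqref{E:sum}, and so does its average. Hence $\Phi^\#_{T\otimes P}$ is conical.
\end{proof}

The spaces $\cH_\lambda(F)$ are graded by degree, so the theorem gives a grading
$$
\cC_\lambda=\bigoplus_{d\geq0}\cC_\lambda^d .
$$
Here $\cC^d_\lambda$ consists of the conical distributions $\Phi_Q$ with $Q$ homogeneous of degree $d$ in $H$. It is spanned by the $\Phi^\#_{T\otimes P}$ in (1) with $P$ homogeneous of degree $d$.

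\medskip
\noindent{\it Remarks:}
\begin{enumerate}
\item If $\lambda$ is regular, then $\cF_\lambda=\{\fa\}$, $K_\fa/M$ is a point and $\cH_\lambda=\mathbb C$. Thus \eqref{E:main} reduces to Gonzalez's theorem that $\dim\cC_\lambda=1$.
\item The smallest member of $\cF_\lambda$ is the fixed space $\fa_0$ of $W_\lambda$. Put $K_\lambda=K_{\fa_0}$. All the $B_c$ in \eqref{E:sum} lie in the disjoint union of the $M'$-translates of $K_\lambda/M$. Therefore $T\mapsto\Phi^\#_{T\otimes1}$ is a bijection onto $\cC_\lambda^0$ from the space of distributions on $K_\lambda/M$ invariant under $(M'\cap K_\lambda)\times W_\lambda$. The examples constructed in \cite{Go}, \S5, for general singular $\lambda$ are those in which $T$ is a continuous function.
\end{enumerate}

\section{The Case of Positive Degree}

The invariance under $\Gamma_{\lambda,F}$ in \eqref{E:main} can suppress a polynomial altogether, so it is not evident which of the spaces $\cC_\lambda^d$ are nonzero. We first reduce this question to one about finite groups. For $b\in B$ put
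$$
W_\lambda(b)=\{s\in W_\lambda\,|\,s\cdot b\in M'b\},\qquad \omega_b(H)=|\sigma_b^tH|^2 .
$$
For $\gamma=(m,s)\in\Gamma$ we have $\omega_{\gamma b}(sH)=\omega_b(H)$. So the group $W_\lambda(b)$ preserves the quadratic form $\omega_b$ and its null space $F(b)$.

We record two ways of estimating $W_\lambda(b)$. Roots $\alpha$ and $\beta$ are {\it strongly orthogonal} if $\alpha\pm\beta\notin\Sigma\cup\{0\}$; then $\fg_{\pm\alpha}$ commutes with $\fg_{\pm\beta}$. For roots in $\Sigma_\lambda$ this can be tested within $\Sigma_\lambda$. It holds, in particular, for roots in different irreducible components of $\Sigma_\lambda$.

First, let $\beta_1,\dots,\beta_\nu$ be pairwise strongly orthogonal, let $Z_j\in\fl_{\beta_j}$ be unit vectors, and let $\vartheta_1,\dots,\vartheta_\nu$ be distinct numbers in $(0,\pi/2)$. For the point
\begin{equation}\label{E:point}
b=\exp\Bigl(\sum_j\vartheta_jZ_j/|\beta_j|\Bigr)M
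\end{equation}
the rotations described in Section 1 give $\omega_b(H)=\sum_j\sin^2\vartheta_j\,\beta_j(H)^2/|\beta_j|^2$. The nonzero eigenvalues of this form are distinct, so
\begin{equation}\label{E:upper}
F(b)=\bigcap_j\ker\beta_j,\qquad W_\lambda(b)\subset\{s\in W_\lambda\,|\,s\beta_j=\pm\beta_j\text{ for all }j\}.
\end{equation}

Second, let $b=m\exp(Z)M$ be any point, with $Z\in\fl_{F(b)}$ as in Lemma \ref{T:edge}. If $n\in M'$ fixes $Z$, then $\overline n\cdot b=mn^{-1}\exp(Z)M$. Hence
\begin{equation}\label{E:lower}
n\cdot Z=Z,\quad\overline n\in W_\lambda\quad\Longrightarrow\quad\overline n\in W_\lambda(b).
\end{equation}
Taking $n=n_\beta$, we obtain
\begin{equation}\label{E:strong}
\beta\in\Sigma_\lambda\text{ strongly orthogonal to all of }\Sigma_{F(b)}\quad\Longrightarrow\quad s_\beta\in W_\lambda(b).
\end{equation}

\begin{proposition}\label{T:criterion}
The space $\cC_\lambda^d$ is nonzero if and only if there exists $b\in B$, with $F(b)\in\cF_\lambda$, such that $\cH_\lambda(F(b))$ contains a nonzero $W_\lambda(b)$-invariant homogeneous polynomial of degree $d$. If $\lambda$ is singular, every nonzero $\cC_\lambda^d$ is infinite-dimensional.
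\end{proposition}

\begin{proof}
The average $(\delta_b\otimes P)^\#$ is an $\cH_\lambda$-valued measure on the orbit $\Gamma_\lambda b$. Its density is equivariant, and its value at $b$ is the average of $P$ over $W_\lambda(b)$. By Lemma \ref{T:eigen}, $\Phi^\#_{\delta_b\otimes P}$ is nonzero exactly when this average is nonzero. Since $M'b$ meets $B_{F(b)}$, Theorem \ref{T:main} shows that the condition is sufficient.

Suppose that the condition fails. Let $F\in\cF_\lambda$, and let $P\in\cH_\lambda(F)$ be homogeneous of degree $d$. For $b\in B_F$ we have $F(b)\supset F$, so $F(b)\in\cF_\lambda$ and $P\in\cH_\lambda(F(b))$. The $W_\lambda(b)$-average of $P$ lies in the same space, and is therefore zero. Thus the smooth function $b\mapsto\Phi^\#_{\delta_b\otimes P}(\varphi)$ vanishes on $B_F$. Applying $T\in\cD'(B_F)$ to it gives $\Phi^\#_{T\otimes P}(\varphi)=0$. By Theorem \ref{T:main}, $\cC_\lambda^d=0$.

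Finally, let $\lambda$ be singular and let $b$ satisfy the condition. We may assume that $F=F(b)\neq\fa$. Indeed, for $d=0$ we can use \eqref{E:point} with a single root of $\Sigma_\lambda$. For $d>0$, the equality $F(b)=\fa$ would give $W_\lambda(b)=W_\lambda$, and invariant harmonic polynomials are constant. We may also assume that $b$ lies in the connected component of $eM$ in $B_F$.

All $b'\in B_F$ close to $b$ have $F(b')=F$ and, by compactness of $M'$, $W_\lambda(b')\subset W_\lambda(b)$. So they satisfy the condition too. The real analytic $\Gamma$-invariant function $b'\mapsto\operatorname{tr}\omega_{b'}$ vanishes at $eM$ but not at $b$. It therefore takes infinitely many values on each neighborhood of $b$ in $B_F$. We thus obtain nonzero measures on infinitely many disjoint orbits, and these are linearly independent.
\end{proof}

Let $\Sigma_1,\dots,\Sigma_r$ be the irreducible components of $\Sigma_\lambda$, with Weyl groups $W_j$, and let $\fa_j$ be the span of the $A_\alpha$ with $\alpha\in\Sigma_j$. Then $\fa=\fa_0\oplus\fa_1\oplus\dots\oplus\fa_r$. Each $F\in\cF_\lambda$ has the form $\fa_0\oplus F_1\oplus\dots\oplus F_r$, where $F_j\subset\fa_j$ is an edge for $\Sigma_j$. Separating variables, we have
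\begin{equation}\label{E:tensor}
\cH_\lambda(F)=\cH(F_1)\otimes\dots\otimes\cH(F_r),
\end{equation}
where $\cH(F_j)$ is the space of $W_j$-harmonic polynomials on $\fa_j$ which lie in $S(F_j)$.

Let $\cJ(F_j)\subset S(F_j)$ be the ideal generated by the restrictions to $F_j$ of the $W_j$-invariants without constant term. On $S(F_j)$ the operators $\partial(p)$ and $\partial(p|_{F_j})$ agree. Hence, for the inner product $(p,P)\mapsto(\partial(p)\overline P)(0)$,
\begin{equation}\label{E:fischer}
\cH(F_j)=\cJ(F_j)^\perp\cong S(F_j)/\cJ(F_j).
\end{equation}

\begin{theorem}\label{T:positive}
We have $\cC_\lambda=\cC_\lambda^0$ if and only if every irreducible component of $\Sigma_\lambda$ is of type $A_1$, $BC_1$, $B_2=C_2$, $BC_2$ or $G_2$. In all other cases $\cC_\lambda^0$ has infinite codimension in $\cC_\lambda$.
\end{theorem}

\begin{proof}
Assume first that all components are in the list. Let $b=m\exp(Z)M$, with $F=F(b)\in\cF_\lambda$ and $Z\in\fl_F$, and let $P\in\cH_\lambda(F)$ be invariant under $W_\lambda(b)$. By Proposition \ref{T:criterion}, it suffices to show that $P$ is independent of the variables in each $\fa_j$.

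This is clear if $F_j=0$. If $F_j=\fa_j$, then $W_j\subset W_\lambda(b)$ by \eqref{E:strong}. In the variables of $\fa_j$ the polynomial $P$ is then both invariant and harmonic, hence constant.

In the remaining case $\Sigma_j$ has rank two, and $F_j$ is the line orthogonal to an indivisible root $\alpha\in\Sigma_j$. The Laplacian of $\fa_j$ annihilates $P$, so $P$ has degree at most one along $F_j$. It is thus enough to find $\beta\in\Sigma_j$, orthogonal to $\alpha$, with $s_\beta\in W_\lambda(b)$.

In $G_2$ every root has a strongly orthogonal root, and \eqref{E:strong} applies. For the other two types choose coordinates in which $\Sigma_j$ consists of $\pm x_1\pm x_2$, $\pm2x_1$, $\pm2x_2$ and possibly $\pm x_1$, $\pm x_2$, and in which $\alpha$ is either a multiple of $x_1$ or equal to $x_1-x_2$. In the first case \eqref{E:strong} applies to $\beta=2x_2$.

So let $\alpha=x_1-x_2$ and $\beta=x_1+x_2$. Write $Z=Z'+Z''$, where $Z'\in\fl_\alpha$ and $Z''$ involves only roots of the other components. We claim that the centralizer of $Z''$ in $M$ is transitive on the spheres in $\fl_\alpha$. If $\dim\fl_\alpha=1$, this holds because $n_{2x_1}^2\in M$ fixes $Z''$ and acts as $-1$ on $\fl_\alpha$. Let $\dim\fl_\alpha=\nu>1$. Since $2\alpha$ is not a root, $\fg_\alpha$ and $\fg_{-\alpha}$ generate a copy of $\mathfrak{so}(\nu+1,1)$. Its subalgebra $[\fl_\alpha,\fl_\alpha]\subset\fm$ acts on $\fl_\alpha$ as $\mathfrak{so}(\nu)$ and commutes with $Z''$. This proves the claim.

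Now $n_\beta$ fixes $Z''$ and acts isometrically on $\fl_\alpha$. By the claim, $m_1n_\beta$ fixes $Z$ for some $m_1\in M$. Thus $s_\beta\in W_\lambda(b)$ by \eqref{E:lower}, as required.

Conversely, suppose that a component $\Sigma_j$ is not in the list. For $\alpha\in\Sigma_j$ put $F'=\fa_j\cap\ker\alpha$. Let $W'$ be the stabilizer of $\alpha$ in $W_j$, which is generated by the reflections in the roots orthogonal to $\alpha$. We claim that for suitable $\alpha$ the restriction map
\begin{equation}\label{E:restrict}
S(\fa_j)^{W_j}\longrightarrow S(F')^{W'}
\end{equation}
is not onto. The surjectivity of such maps was studied by Richardson \cite{Ri} and characterized by Douglass and R\"ohrle \cite{DR}. The cases we need follow, as in \cite{DR}, by counting invariants of low degree.
\begin{itemize}
\item In type $A_n$ with $n\geq2$, the group $W'$ has rank $n-2$ while $\dim F'=n-1$. So $W'$ has a nonzero linear invariant on $F'$, and $W_j$ has none on $\fa_j$.
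\item In types $B_n$, $C_n$, $BC_n$ with $n\geq3$ and $D_n$ with $n\geq4$, take $\alpha=x_1-x_2$. Then $(x_1+x_2)^2$ and $x_3^2+\dots+x_n^2$ are independent invariants of $W'$, whereas the quadratic invariants of $W_j$ form a line.
\item In types $F_4$, $E_6$, $E_7$, $E_8$, take $\alpha$ long. Then $W'$ has type $C_3$, $A_5$, $D_6$, $E_7$, and has a basic invariant of degree $4$, $3$, $4$, $6$, respectively. The second basic invariant of $W_j$ has degree $6$, $5$, $6$, $8$, respectively (\cite{Hum}, \S3.7).
\end{itemize}

Let $d>0$ be the least degree in which \eqref{E:restrict} is not onto. Choose a nonzero homogeneous $P\in S(F')^{W'}$ of degree $d$ orthogonal to the image. By the minimality of $d$, the $W'$-average of any element of degree $d$ in $\cJ(F')$ lies in the image. Since $P$ is invariant, it is therefore orthogonal to $\cJ(F')$. By \eqref{E:tensor} and \eqref{E:fischer}, $P\in\cH_\lambda(\ker\alpha)$.

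Take $b$ as in \eqref{E:point}, with the single root $\alpha$. By \eqref{E:upper}, $F(b)=\ker\alpha$, and each element of $W_\lambda(b)$ acts on $F'$ as an element of $W'$. So $P$ is $W_\lambda(b)$-invariant, and $\cC_\lambda^d$ is infinite-dimensional by Proposition \ref{T:criterion}.
\end{proof}

In particular, in rank one all conical distributions have degree zero. This agrees with \cite{Go}, Theorem 5.2. The term of degree one displayed there is identically zero, since it pairs an odd function on the sphere $K/M$ with an $M'$-invariant distribution, and such distributions are even by Lemma 5.1 of that paper.

The simplest example of positive degree occurs for $G=\mathrm{SL}(3,\mathbb R)$ and $\lambda=0$. Let $k$ be a rotation in the first two coordinates through an angle which is not a multiple of $\pi/2$, and write $H=\operatorname{diag}(h_1,h_2,h_3)$. Then
$$
\varphi\mapsto\sum_{m\in M'}\int_\fa\varphi[mkM,H]\,h_3\,dH
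$$
is a nonzero element of $\cC_0^1$.

We finish by finding all the degrees in type $A$. This covers every $\lambda$ for the groups $\mathrm{SL}(n,\mathbb R)$, $\mathrm{SL}(n,\mathbb C)$ and $\mathrm{SL}(n,\mathbb H)$. Harmonic polynomials of type $A_{n-1}$ have degrees up to $n(n-1)/2$, and it turns out that exactly the lowest third of this range occurs.

\begin{theorem}\label{T:typeA}
Suppose that $\Sigma_\lambda$ has type $A_{n_1-1}\times\dots\times A_{n_r-1}$. Then $\cC_\lambda^d\neq0$ if and only if
$$
0\leq d\leq\sum_{j=1}^r\left\lfloor\frac{n_j(n_j-1)}6\right\rfloor .
$$
\end{theorem}

\begin{proof}
Consider first a single component, of type $A_{n-1}$. An edge $F'$ for it corresponds to a partition of $\{1,\dots,n\}$ into blocks, of sizes $\nu_1,\dots,\nu_l$, on each of which the coordinates are equal. Let $y_1,\dots,y_l$ be these common values. Then
$$
S(F')/\cJ(F')=\mathbb C[y_1,\dots,y_l]/(u_1,u_2,\dots),\qquad u_h=\sum_{i=1}^l\nu_i\,y_i^h .
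$$
The $u_h$ are the familiar deformed Newton sums (see \cite{BCES}). Each $y_i$ is a root of the monic polynomial $\prod_{i'}(z-y_{i'})$, so the $u_h$ satisfy a linear recursion of order $l$ over $\mathbb C[y]$. The ideal is thus generated by $u_1,\dots,u_l$. These have no common zero other than $0$: collect equal nonzero coordinates, and use the Vandermonde determinant and the positivity of the $\nu_i$.

Suppose that $q$ of the blocks are singletons, and let the symmetric group $\mathfrak S_q$ permute the corresponding variables. The algebra $\mathbb C[y]^{\mathfrak S_q}$ is a polynomial ring on generators of degrees $1,\dots,q$ and $l-q$ further generators of degree one. In it $u_1,\dots,u_l$ form a homogeneous system of parameters, hence a regular sequence. By \eqref{E:fischer} and averaging, $\cH(F')^{\mathfrak S_q}$ has Hilbert series
\begin{equation}\label{E:hilbert}
\frac{\prod_{h=1}^l(1-t^h)}{(1-t)^{l-q}\prod_{h=1}^q(1-t^h)}=\prod_{h=q+1}^l(1+t+\dots+t^{h-1}).
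\end{equation}
Put $a=l-q$. The degrees present in \eqref{E:hilbert} are all the integers from $0$ to $aq+\binom a2$. Since $q\leq n-2a$,
\begin{equation}\label{E:bound}
aq+\binom a2\leq a(n-2a)+\binom a2=\frac{n(n-1)-(n-3a)(n-3a-1)}6 .
\end{equation}
The right hand side is an integer not exceeding $n(n-1)/6$. For $a=\lfloor n/3\rfloor$ it differs from $n(n-1)/6$ by at most $1/3$, so it equals $\lfloor n(n-1)/6\rfloor$.

Now let $b\in B$ with $F(b)\in\cF_\lambda$, and let $q_j$ be the number of singletons of $F(b)$ in the $j$th component. A root joining two singletons is strongly orthogonal to all of $\Sigma_{F(b)}$. By \eqref{E:strong}, $W_\lambda(b)$ contains $\prod_j\mathfrak S_{q_j}$. The upper bound on $d$ now follows from Proposition \ref{T:criterion}, \eqref{E:tensor} and \eqref{E:bound}.

Conversely, choose $\lfloor n_j/3\rfloor$ disjoint pairs of indices in the $j$th component, for each $j$. The corresponding roots are pairwise strongly orthogonal. Let $b$ be the point \eqref{E:point} formed from all of them. By \eqref{E:upper}, the blocks of $F(b)$ are these pairs and the remaining singletons, and $W_\lambda(b)$ preserves each pair. So $W_\lambda(b)$ acts on $F(b)$ through $\prod_j\mathfrak S_{q_j}$. Equality holds in \eqref{E:bound} for every component. By \eqref{E:tensor} and \eqref{E:hilbert}, the space $\cH_\lambda(F(b))$ contains nonzero $W_\lambda(b)$-invariants of every degree in the stated range. Proposition \ref{T:criterion} completes the proof.
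\end{proof}

\end{document}
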